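\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,tabularx,array}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bFP}{b^{\mathrm{FP}}}

\title{A Short Proof of Unraveling in Competing Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers one good through a sealed first-price auction and, in parallel, through an intermediary's second-price auction, and takes whichever pays more. Mazorra, Pan and Schlegel (2026) showed that every symmetric equilibrium of this market has the ordinary first-price outcome, whether bidders must pick one auction or may bid in both.

We give one short proof of both results, under the same assumptions and for arbitrary mixed strategies. Optimal bidding makes a certain expectation at least $n$, the number of bidders. Bernoulli's inequality makes it at most $n$, with equality only if the second-price bids are irrelevant. The proof needs no preliminary description of equilibrium bids, not even truthfulness in the second-price auction.
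\end{abstract}

\section{Introduction}

A seller who takes bids through an intermediary can often take direct offers as well. Ethereum's enshrined proposer-builder separation (ePBS) is an example: builders can send pay-as-bid offers straight to a block proposer, or compete in an auction run by a relay. Can the relay sustain a second-price rule next to the direct channel?

\citet{MPS} prove that it cannot. If each bidder must choose one channel (single-homing), all bidders choose the first-price auction. If bidders may use both (multi-homing), every symmetric equilibrium, pure or mixed, still has the first-price allocation and payment. These are their Theorems~1 and~2, and they are proved by different methods. The multi-homing proof first classifies the bids that can occur in equilibrium. It then derives a Stieltjes integral inequality, and refutes it using a regularized logarithmic potential and the chain rule for functions of bounded variation.

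In this paper, we obtain both theorems from one chain of inequalities. Let $P$ be the equilibrium price, $G$ its distribution function, and $Q$ the distribution function of the price when one of the $n$ bidders is removed. We show that
\begin{equation}\label{eq:chain}
n\;\leq\;\E\left[\frac1{Q(P)}\right]
\;\leq\;\E\left[\frac1{G(P)^{(n-1)/n}}\right]
\;\leq\;\int_0^1\frac{dt}{t^{(n-1)/n}}\;=\;n .
\end{equation}
The first inequality holds because nobody gains by switching to a direct offer. The second is Bernoulli's inequality, and the third holds for every random variable. All three must be tight. Tightness of the third rules out atoms, and tightness of the second then shows that nobody bids more at the relay than in the direct channel. What is left is an ordinary first-price auction.

After reviewing related work, we set up the model in Section~\ref{sec:model}. Section~\ref{sec:results} states and proves the theorems, and Section~\ref{sec:conclusion} concludes. Table~\ref{tab:summary} compares the argument with the original one.

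\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Summary of the simplifications.}
\label{tab:summary}
\begin{tabularx}{\textwidth}{@{}p{3cm}YY@{}}
\toprule
Step & \citet{MPS} & This paper\\
\midrule
Form of the bids & Dominance arguments exclude overbidding and untruthful relay bids & Not needed\\
Atoms & A tie-breaking deviation, and jump terms in the chain rule & Equality in \eqref{eq:chain}\\
Multi-homing & Exact payoff formula, Tonelli's theorem, logarithmic potential, bounded-variation chain rule, passage to a limit & Bernoulli's inequality and equality in \eqref{eq:chain}\\
Single-homing & A separate proof with two further lemmas & The same proof\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Competing Auctions \& Related Literature}

Classical work on \emph{competing auctions} \citep{McAfee,PS} has several sellers, each with a good of their own. Closer to our question, \citet{PST} and \citet{DRS} explain why competing advertising exchanges adopt first-price rules, and \citet{Liu} study the proposer's timing and disclosure decisions under ePBS. For a first-price auction with no competing channel, uniqueness of equilibrium is treated by \citet{CH}.

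The model and both \emph{unraveling theorems} are due to \citet{MPS}, whose proofs are the only earlier ones we know of. We keep three of their ingredients: the functions $H$ and $R$ below, the bound on utility given by first-price-only deviations, and the idea of dividing a bidder's payoff by her utility and applying that bound price by price. They do this for actions whose relay bid exceeds the direct bid, after computing the payoff of such actions. Our contribution is to do it for all actions at the realized price, sum over bidders, and compare $Q$ with $G$. Like them, we finish with the standard envelope argument \citep{Myerson}.

Bounding utility through the distribution of the price a bidder has to beat is also familiar from work on the \emph{price of anarchy} \citep{HHT}. Working with the law of the winning bid in place of individual strategies is central to \citet{BBM}. The inequality in our Lemma~\ref{lem:remove} is an instance of the \emph{Loomis--Whitney inequality} for product measures \citep{LW,Finner}. We prove the case we need directly, and none of the results cited here is used as a step in the proof.

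\section{Modeling Considerations}\label{sec:model}

\subsection{Private Values}

There is one good and there are $n\geq2$ risk-neutral bidders. Their private values are independent draws from a distribution $F$ on $[\underline v,\overline v]\subseteq[0,\infty)$, which is absolutely continuous and strictly increasing on that interval. The standard first-price bid is
\[
\bFP(v)=v-\frac{\int_{\underline v}^vF(t)^{n-1}\,dt}{F(v)^{n-1}}\quad(v>\underline v),
\qquad \bFP(\underline v)=\underline v .
\]
For $v>\underline v$, this is the expected maximum of $n-1$ values given that all of them are at most $v$. Hence $\bFP$ is continuous, strictly increasing, and positive for $v>\underline v$.

\subsection{Single- vs Multi-Homing of Bids}

An action is a pair $(b,w)\in[0,\infty)^2$, where $b$ goes to the first-price auction and $w$ to the second-price auction. Staying out of an auction is recorded as a zero bid. Under \emph{multi-homing} all pairs are allowed. Under \emph{single-homing} at most one coordinate may be positive.

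The seller selects the auction with the higher revenue. Its highest bidder receives the good and pays
\[
P=\max\bigl\{\max_i b_i,\ \text{second-highest of }w_1,\dots,w_n\bigr\},
\]
and the other bidders pay nothing. In the multi-homing game, \citet{MPS} resolve a revenue tie in favor of the first-price auction. We allow any tie-breaking rule, between auctions or between bidders. It also does not matter whether the good is sold when $P=0$.

A strategy assigns to each value $v$, measurably, the law of a random action $(B(v),W(v))$. Bidders randomize independently. A strategy is a \emph{symmetric equilibrium} if it is a best response for every bidder and $F$-almost every value when all other bidders use it.

\section{Results}\label{sec:results}

\subsection{Single- and Multi-Homing: First-Price vs Second-Price Auction}

We number the theorems as in \citet{MPS}.

\begin{theorem}[Single-homing unraveling]\label{thm:single}
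Up to $F$-null sets, the single-homing game has exactly one symmetric equilibrium: type $v$ enters the first-price auction and bids $\bFP(v)$.
\end{theorem}

\begin{theorem}[Essential uniqueness]\label{thm:multi}
Every symmetric equilibrium of the multi-homing game, pure or mixed, satisfies
\[
W(v)\leq B(v)=\bFP(v)\qquad\text{almost surely, for $F$-almost every $v$.}
\]
Thus, almost surely, the first-price auction is selected, and the bidder with the highest value $v$ wins and pays $\bFP(v)$. One such equilibrium is $v\mapsto(\bFP(v),0)$.
\end{theorem}

We prove the two theorems together, using three lemmas.

\subsection{Unraveling of the Second-Price Auction}

Fix a symmetric equilibrium of either game. The bidders' values and bids $(V_i,B_i,W_i)$ are independent copies of a triple $(V,B,W)$. Let $X_i$ be the indicator that bidder $i$ wins. Let $G$ be the distribution function of the price $P$, and let $Q$ be the distribution function of the price when one bidder's action is replaced by $(0,0)$. Put
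\[
H(x)=\Pr[B\leq x,\ W\leq x],\qquad R(x)=\Pr[B\leq x<W].
\]

\begin{lemma}\label{lem:remove}
If $G(x)>0$, then $Q(x)\geq G(x)^{(n-1)/n}$, with equality only if $R(x)=0$.
\end{lemma}

\begin{proof}
The price is at most $x$ exactly when no first-price bid and at most one second-price bid exceeds $x$. Omitting the argument $x$, we get
\[
G=H^n+nH^{n-1}R,\qquad Q=H^{n-1}+(n-1)H^{n-2}R .
\]
Here $H>0$ because $G>0$. Bernoulli's inequality states that $(1+s)^a\leq1+as$ for $0<a<1$ and $s\geq0$, with equality only at $s=0$. Therefore
\[
G^{(n-1)/n}=H^{n-1}\Bigl(1+n\frac RH\Bigr)^{(n-1)/n}
\leq H^{n-1}\Bigl(1+(n-1)\frac RH\Bigr)=Q,
\]
with equality only if $R=0$.
\end{proof}

The next lemma is the only place where we use the best-response condition. For $v\geq0$, define
\[
u(v)=\sup_{x\geq0}\,(v-x)Q(x).
\]
Taking $x=v$ shows that $u(v)\geq0$.

\begin{lemma}\label{lem:deviate}
For every bidder $i$, almost surely, $\E[X_i(V_i-P)\mid V_i]\geq u(V_i)>0$.
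\end{lemma}

\begin{proof}
Let $0\leq x<y<v$. In either game, type $v$ may play $(y,0)$. She then pays $y$ if she wins, and she wins whenever the price generated by the others is at most $x$. So her equilibrium payoff is at least $(v-y)Q(x)$, and letting $y\downarrow x$, at least $(v-x)Q(x)$. For $x\geq v$ the same bound holds because she may abstain. This proves the first inequality.

Suppose that $u(v)=0$ for some $v>\underline v$. Then $Q$ vanishes below $v$, and by Lemma~\ref{lem:remove} so does $G$. Thus $P\geq v>0$ almost surely, and a bidder with value below $v$ makes a loss whenever she wins. Her expected payoff is nonnegative, so she almost surely does not win. But the good is sold almost surely, and with probability $F(v)^n>0$ all values are below $v$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:unravel}
The price $P$ has no atoms, and $W\leq B$ almost surely.
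\end{lemma}

\begin{proof}
We prove the three inequalities in \eqref{eq:chain}, from right to left. Let $T$ be uniform on $(0,1)$ and let $G^{-1}$ be the quantile function of $P$. Then $P$ has the law of $G^{-1}(T)$, and $G(G^{-1}(T))\geq T$, strictly with positive probability if $P$ has an atom. This gives the third inequality, and makes it strict if $P$ has an atom.

It also shows that $G(P)>0$ almost surely. Lemma~\ref{lem:remove} therefore gives $Q(P)>0$ almost surely, as well as the second inequality.

For the first inequality, the definition of $u$ gives $V_i-P\leq u(V_i)/Q(P)$. By Lemma~\ref{lem:deviate},
\[
0<u(V_i)\leq\E[X_i(V_i-P)\mid V_i]\leq u(V_i)\,\E\left[\frac{X_i}{Q(P)}\,\middle|\,V_i\right].
\]
Cancel $u(V_i)$ and take expectations to get $1\leq\E[X_i/Q(P)]$. Summing over $i$ and using $\sum_iX_i\leq1$ completes the proof of \eqref{eq:chain}.

Both ends of \eqref{eq:chain} equal $n$, so equality holds throughout. Hence $P$ has no atoms and, by Lemma~\ref{lem:remove}, $R(P)=0$ almost surely. For a further independent copy $(B_0,W_0)$ of $(B,W)$, these two facts give
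\begin{equation}\label{eq:null}
\Pr[B_0\leq P\leq W_0]\leq\E[R(P)]+\Pr[P=W_0]=0 .
\end{equation}
Suppose that $\Pr[B<W]>0$. Then $R(x)>0$ for some rational $x$. By symmetry, with probability at least $R(x)^{n+1}/(n+1)$, we have $B_i\leq x<W_i\leq W_0$ for all $i=0,\dots,n$. On this event $B_0\leq x<P\leq W_0$, which contradicts \eqref{eq:null}.
\end{proof}

\subsection{Bids in the First-Price Auction}

It remains to solve an ordinary first-price auction. The argument is standard, and we give it in full.

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:multi}]
\emph{Uniqueness.} By Lemma~\ref{lem:unravel}, $R\equiv0$. So $H$ is the distribution function of $B$, we have $Q=H^{n-1}$, and $H=G^{1/n}$ is continuous. Almost surely the $B_i$ are distinct, and the second-highest $W_i$ is at most the second-highest $B_i$. The first-price auction thus has strictly higher revenue, and the highest $B_i$ wins.

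A bidder's expected payoff given her value is therefore $\E[(V-B)Q(B)\mid V]$. This is at least $u(V)$ by Lemma~\ref{lem:deviate}, while $(V-B)Q(B)\leq u(V)$ by definition. Hence
\begin{equation}\label{eq:touch}
u(V)=(V-B)H(B)^{n-1}\qquad\text{almost surely.}
\end{equation}

As a supremum of lines with slopes in $[0,1]$, the function $u$ is convex and Lipschitz. Its right derivative $q$ is nondecreasing with values in $[0,1]$. By \eqref{eq:touch}, the line $v\mapsto(v-B)H(B)^{n-1}$ supports $u$ at $V$, and $V$ almost surely avoids the countably many points where $u$ is not differentiable. So $q(V)=H(B)^{n-1}$ almost surely. For $v\in[\underline v,\overline v]$, monotonicity of $q$ gives
\[
\Pr[q(V)<q(v)]\leq F(v)\leq\Pr[q(V)\leq q(v)].
\]
Since $H(B)$ is uniform on $[0,1]$, both outer terms equal $q(v)^{1/(n-1)}$. Thus $q(v)=F(v)^{n-1}$, and \eqref{eq:touch} becomes
\[
u(V)=(V-B)F(V)^{n-1}\qquad\text{almost surely.}
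\]
In particular $0\leq u(V)\leq\overline v\,F(V)^{n-1}$, which forces $u(\underline v)=0$ by continuity. Hence $u(v)=\int_{\underline v}^vF(t)^{n-1}dt$, and solving the last display for $B$ gives $B=\bFP(V)$ almost surely.

Together with $W\leq B$, this is the characterization in Theorem~\ref{thm:multi}. Under single-homing, $B=\bFP(V)>0$ means that the bidder enters the first-price auction, as Theorem~\ref{thm:single} asserts.

\emph{Existence.} In either game, let all opponents of a bidder with value $v$ play $(\bFP(V_j),0)$. Whatever she does, the second-price revenue is zero and the first-price revenue is almost surely positive. So only her first-price bid matters. The bid $\bFP(z)$, for $z\in[\underline v,\overline v]$, earns
\[
\bigl(v-\bFP(z)\bigr)F(z)^{n-1}
=\int_{\underline v}^vF(t)^{n-1}dt-\int_z^v\bigl(F(t)^{n-1}-F(z)^{n-1}\bigr)dt .
\]
The last integral is nonnegative for every $z$ and vanishes at $z=v$. Bids below the range of $\bFP$ earn zero, and bids above it earn less than the bid $\bFP(\overline v)$. So $(\bFP(v),0)$ is a best response.
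\end{proof}

The first inequality in \eqref{eq:chain} has an economic reading. To win at price $x$ with probability $p$ through the direct channel, a bidder needs to offer just above $x$ with probability $p/Q(x)$. Thus $\E[X_i/Q(P)\mid V_i]$ is the total probability she needs to reproduce her equilibrium outcome with direct offers. If it were below one, she could spend the remainder on a further profitable offer. Lemma~\ref{lem:unravel} shows that an active relay always leaves some types with such a remainder.

\section{Conclusion}\label{sec:conclusion}

We have derived both second-price unraveling theorems of \citet{MPS} by comparing the price with $n$ bidders to the price with $n-1$. The uniqueness argument uses only deviations to a direct offer or to abstention. These are available under single-homing and multi-homing alike, which explains why a relay gains nothing by enforcing exclusivity.

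Like the original theorems, the proof is limited to independent values and symmetric equilibria; symmetry is what lets all bidders face the same function $Q$. We have not addressed the separate results of \citet{MPS} on open bidding and bid leakage. Whether a version of \eqref{eq:chain} also constrains asymmetric equilibria is a natural next question.

\end{document}
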